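\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}_T}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary proof of existence and uniqueness \\
of the self-similar solution to the Mullins problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the surface diffusion flow of a curve in the half space under the contact angle condition
and the nonlinear no-flux condition. Asai and Kohsaka proved that, for a small slope at the boundary,
a flat initial curve generates a unique mild solution in a weighted H\"older class, and that this solution
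is self-similar. We give a short, self-contained proof of their theorem which needs no Schauder estimate
and no other maximal regularity result. The profile is obtained by a contraction in a weighted $C^4$ space,
and uniqueness in the whole time-dependent class follows from one energy inequality.
\end{abstract}

%===============
\section{Introduction}
%===============
The subject of this paper is the groove formed by a family of curves $\Gamma(t)$ in the half space $\{x\ge0\}$
moving by the surface diffusion flow $V=-\kappa_{ss}$. Here $V$, $\kappa$ and $s$ stand for normal velocity,
curvature and arc length. At its endpoint on $\{x=0\}$ the curve makes the angle $\pi/2-\beta$ with the boundary,
where $\beta\in(0,\pi/2)$, and satisfies $\kappa_s=0$.

The model is due to Mullins~\cite{Mu}, who solved its linearization. For the linear problem see also
Martin~\cite{Ma} and Kalantarova--Novick-Cohen~\cite{KN}, and for numerical profiles of the nonlinear problem see
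Robertson~\cite{Ro}. Self-similar entire graphs were constructed by Koch--Lamm~\cite{KL} and studied further by
Rybka--Wheeler~\cite{RW} and Giga--Katayama~\cite{GK1}. In the half space, Asai--Giga~\cite{AG} obtained a bounded
self-similar solution for small $\beta$ after linearizing the no-flux condition. The problem with the true no-flux
condition was solved by Asai--Kohsaka~\cite{AK}.

Let $\Gamma(t)$ be the graph of $w(\cdot,t)$ over $\R_+:=[0,\infty)$, and put
\[
m:=\tan\beta,\qquad
J[w]:=\frac1{(1+w_x^2)^{\frac12}}\,\partial_x\biggl(\frac{w_{xx}}{(1+w_x^2)^{\frac32}}\biggr).
\]
With a flat initial curve, the Mullins problem reads
\begin{equation}\label{MP}
\left\{\begin{array}{ll}
w_t=-\partial_xJ[w],& x>0,\ t>0,\\[2pt]
w_x(0,t)=m,\quad J[w](0,t)=0,& t>0,\\[2pt]
w(x,0)=0,& x\in\R_+.
\end{array}\right.
\end{equation}

\begin{definition}
The self-similar function with profile $W:\R_+\to\R$ is $w(x,t)=t^{\frac14}W(x/t^{\frac14})$.
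\end{definition}

Our aim is a simple proof of the main theorem of \cite{AK}, which is Theorem~\ref{thm:main} below.
We keep its integral equation, its function space and its uniqueness class.

Let us compare our argument with the two earlier constructions. Both follow the strategy of
Giga--Miyakawa~\cite{GM}: the initial value problem is solved by a contraction in a space of functions of $(x,t)$,
and self-similarity is deduced from uniqueness. As the equation is quasilinear, this requires a linear estimate
with no loss of derivatives. In \cite{AK} such estimates are derived in weighted H\"older spaces for a volume
potential and a boundary potential, and are combined with H\"older estimates of the nonlinear terms.
Giga--Katayama~\cite{GK2} noticed that the equation and the no-flux condition contain the same nonlinear remainder,
so that one volume potential accounts for both. They then work in scaled parabolic H\"older spaces and apply
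Solonnikov's Schauder theory. Their theorem covers higher dimensions and general initial data, which we do not
treat. Its uniqueness statement concerns a smoother class than that of \cite{AK}.

We use the observation of \cite{GK2} in Lemmas~\ref{lem:flux} and \ref{lem:reduce}. What is different here is that
existence and uniqueness are separated, after which neither needs H\"older theory.
\begin{itemize}
\item For existence we iterate on profiles only. The Green function is used just for the low derivatives, where
all integrals converge absolutely. The two highest derivatives are read off from the ordinary differential equation
for the profile. This costs one power of decay at infinity, and the cubic nonlinearity gives it back.
\item For uniqueness we show that the weighted $L^2$ energy $E$ of the difference of two solutions satisfies
$E'\le E/(4t)$. Since $E=O(t^{\frac12})$, it vanishes. Energy proofs of uniqueness are classical (see
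Kotschwar~\cite{Ko} for higher-order geometric flows), and the last step is that of Nagumo's uniqueness criterion
for ordinary differential equations.
\end{itemize}

The plan is the following. Section~\ref{sec:pre} fixes the function spaces and records some formulas for $J[w]$.
Section~\ref{sec:lin} contains two lemmas on the linear problem. In Section~\ref{sec:main} we state the theorem and
prove it. No result of the papers cited above is used in the proof.

%===============
\section{Preliminaries}\label{sec:pre}
%===============
We write $Q_T:=\R_+\times(0,T]$ and $\jp{x}:=1+|x|$. The supremum norm and the $\gamma$-H\"older seminorm on $\R_+$
are $\|\cdot\|_\infty$ and $[\,\cdot\,]_\gamma$. The notation $a\lesssim b$ means $a\le Cb$ with an absolute
constant $C$.

For $\gamma\in(0,1)$ and $T>0$, the solution space of \cite{AK} is
\[
\Z:=B_{\frac{2+\gamma}4}((0,T];BUC^{3+\gamma}(\R_+))\cap
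C_{\frac{2+\gamma}4}^{\frac{1+\gamma}4}((0,T];BUC^2(\R_+)).
\]
It consists of the functions $w$ on $Q_T$, of class $C^3$ in $x$, for which the sum of the two norms,
\begin{align*}
\|w\|_{\Z}:={}&\sum_{k=0}^3T^{-\frac{3-k+\gamma}4}\sup_{t}t^{\frac{2+\gamma}4}\|\partial_x^kw(t)\|_\infty
+\sup_{t}t^{\frac{2+\gamma}4}[w_{xxx}(t)]_\gamma\\
&+\sum_{k=0}^2T^{-\frac{2-k}4}\biggl\{\sup_{t}t^{\frac14}\|\partial_x^kw(t)\|_\infty
+\sup_{s<t}s^{\frac{2+\gamma}4}\frac{\|\partial_x^kw(t)-\partial_x^kw(s)\|_\infty}{(t-s)^{\frac{1+\gamma}4}}\biggr\},
\end{align*}
is finite; here $s,t\in(0,T]$. (As usual for these spaces \cite[Chapter 4]{Lu}, unweighted H\"older continuity in
time is meant on each interval $[\varepsilon,T]$.) For profiles we use the Banach spaces
\begin{align*}
X&:=\Bigl\{W\in C^4(\R_+)\Bigm|\|W\|_X:=\max_{0\le k\le4}\sup_{y}\jp{y}|W^{(k)}(y)|<\infty\Bigr\},\\
Y&:=\Bigl\{F\in C^1(\R_+)\Bigm|\|F\|_Y:=\max_{0\le k\le1}\sup_{y}\jp{y}^2|F^{(k)}(y)|<\infty\Bigr\}.
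\end{align*}
H\"older seminorms enter the proof only through the next lemma.

\begin{lemma}\label{lem:spaces}
{\rm(i)} If $w$ is self-similar with profile $W\in X$, then $\|w\|_{\Z}\lesssim\|W\|_X$.

{\rm(ii)} If $\|w\|_{\Z}\le M$, then $w,w_x,w_{xx},w_{xxx}$ are bounded and continuous on
$\R_+\times[\varepsilon,T]$ for each $\varepsilon>0$, and
\[
|w_{xx}|\le Mt^{-\frac14},\qquad |w_{xxx}|\le3Mt^{-\frac12},\qquad
w_{xx}^2\le12Mt^{-\frac12}\|w_x(t)\|_\infty .
\]
\end{lemma}

\begin{proof}
(i) Let $\|W\|_X=1$. Then $|\partial_x^kw|\le t^{\frac{1-k}4}$ for $k\le4$, and hence
$[w_{xxx}(t)]_\gamma\le2t^{-\frac{2+\gamma}4}$. This bounds all terms except the time differences.
For $k\le2$, $s<t\le T$ and $y=x/t^{\frac14}$,
\[
|\partial_t\partial_x^kw|=\tfrac14t^{-\frac{k+3}4}\bigl|(1-k)W^{(k)}-yW^{(k+1)}\bigr|
\le T^{\frac{2-k}4}t^{-\frac54}\le T^{\frac{2-k}4}s^{-\frac{2+\gamma}4}(t-s)^{\frac{1+\gamma}4-1},
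\]
and it remains to integrate in $t$.

(ii) The first inequality is part of the norm, as is the continuity of $w,w_x,w_{xx}$. For $h>0$,
\[
\Bigl|w_{xxx}(x,t)-\frac{w_{xx}(x+h,t)-w_{xx}(x,t)}h\Bigr|\le Mh^\gamma t^{-\frac{2+\gamma}4}.
\]
Letting $h\to0$ shows that $w_{xxx}$ is continuous, and $h=t^{\frac14}$ gives the second inequality.
The third follows from Landau's inequality $\|u'\|_\infty^2\le4\|u\|_\infty\|u''\|_\infty$ for $u=w_x(t)$, which is
obtained by minimizing the Taylor bound $|u'|\le\frac2h\|u\|_\infty+\frac h2\|u''\|_\infty$ over $h$.
\end{proof}

Next we rewrite the flux. Set
\[
\Phi(p):=\frac1{(1+p^2)^2}-1,\qquad\Psi(p):=\frac p{(1+p^2)^3},\qquad\Xi(p,q,r):=\Phi(p)r-3\Psi(p)q^2,
\]
and
\[
f^w:=\Xi(w_x,w_{xx},w_{xxx}),\qquad b^w(t):=w_{xx}(0,t)^2,\qquad c_\beta:=\frac{3m}{1+m^2}.
\]
Carrying out the differentiation in $J[w]$ and using $\Phi'=-4\Psi$, we get
\begin{equation}\label{J}
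J[w]=w_{xxx}+f^w=\partial_x\bigl(w_{xx}+\Phi(w_x)w_{xx}\bigr)+\Psi(w_x)w_{xx}^2 .
\end{equation}
In particular,
\begin{equation}\label{J0}
J[w](0,t)=\frac{w_{xxx}(0,t)-c_\beta b^w(t)}{(1+m^2)^2}\qquad\text{whenever }w_x(0,t)=m.
\end{equation}

%===============
\section{Linear problem}\label{sec:lin}
%===============
Let $G(x,t):=\frac1{2\pi}\int_\R e^{-\xi^4t+ix\xi}\,d\xi$. Then $G_t=-G_{xxxx}$ and
$G(x,t)=t^{-\frac14}G(x/t^{\frac14},1)$, where $G(\cdot,1)$ is an even Schwartz function with integral $1$.
By scaling,
\begin{equation}\label{G}
\int_\R|x|^j|\partial_x^kG(x,t)|\,dx=C_{j,k}\,t^{\frac{j-k}4}\qquad(j,k=0,1,2,\dots).
\end{equation}

Mullins' solution of the linearized problem is $U_1(x,t):=2\int_0^tG_{xx}(x,\tau)\,d\tau$.
It is continuous up to $x=0$ because $|G_{xx}|\lesssim\tau^{-\frac34}$. For $x>0$ we may differentiate under the
integral sign, which gives $\partial_x^2U_1=-2\int_0^tG_\tau\,d\tau=-2G$. Since $U_1\to0$ as $x\to\infty$,
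the function $U_1$ is self-similar with profile
\[
W_1(y):=-2\int_y^\infty(r-y)G(r,1)\,dr .
\]
Clearly $W_1\in X$ and $W_1'(0)=1$. Moreover $G_x(0,\tau)=0$, so that
\begin{equation}\label{U1}
\partial_t\int_0^xU_1(y,t)\,dy=2G_x(x,t)=-\partial_x^3U_1(x,t)\qquad(x>0).
\end{equation}

Call a function $g$ on $Q_T$ \emph{admissible} if it is continuous and
$|g|_*:=\sup_{Q_T}t^{\frac12}|g|<\infty$. Let $\widetilde g(x,t):=\operatorname{sgn}(x)\,g(|x|,t)$ be its odd
extension, which is allowed to jump at $x=0$, and define
\[
(Sg)(x,t):=\int_0^t\!\int_\R G(x-y,t-\tau)\,\widetilde g(y,\tau)\,dy\,d\tau .
\]
This function is odd in $x$. By \eqref{G} we can differentiate it three times under the integral sign, so it is
$C^3$ in $x\in\R$, and
\begin{equation}\label{S}
|\partial_x^kSg|\lesssim|g|_*\int_0^t(t-\tau)^{-\frac k4}\tau^{-\frac12}\,d\tau
\lesssim|g|_*\,t^{\frac{2-k}4}\qquad(0\le k\le3).
\end{equation}
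We also have Duhamel's principle
\begin{equation}\label{Duhamel}
(\partial_t+\partial_x^4)Sg=g\quad\text{in the sense of distributions on }(0,\infty)\times(0,T).
\end{equation}
Indeed, for fixed $\tau$ the function $v=G(\cdot,t-\tau)*\widetilde g(\cdot,\tau)$ is a bounded solution of
$v_t=-v_{xxxx}$ for $t>\tau$, and tends to $g(x,\tau)$ for $x>0$ as $t\downarrow\tau$. Thus
$\int_\tau^T\!\int v\,(\varphi_{xxxx}-\varphi_t)\,dx\,dt=\int g(x,\tau)\varphi(x,\tau)\,dx$ for any test function
$\varphi$, and integration in $\tau$ gives \eqref{Duhamel}.

The first lemma is the solution formula of \cite[Section 1]{GK2}, under the regularity available in $\Z$.

\begin{lemma}\label{lem:flux}
Let $g$ be admissible and let $w:=mU_1-\partial_xSg$ on $Q_T$. Then
\[
t^{-\frac14}|w|+|w_x|\lesssim m+|g|_*,\qquad w_x(0,t)=m .
\]
If in addition $w\in\Z$, then
\begin{equation}\label{lin-mass}
\partial_t\int_0^xw(y,t)\,dy=-(w_{xxx}+g)(x,t)\quad\text{on }Q_T,
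\end{equation}
and in particular $(w_{xxx}+g)(0,t)=0$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{S}. By oddness, $Sg=\partial_x^2Sg=0$ at $x=0$. Hence $w_x(0,t)=m$ and
$\int_0^xw\,dy=m\int_0^xU_1\,dy-Sg$. Now \eqref{U1} and \eqref{Duhamel} give \eqref{lin-mass} in the sense of
distributions on $(0,\infty)\times(0,T)$. If $w\in\Z$, then $\int_0^xw\,dy$ and $w_{xxx}+g$ are continuous on $Q_T$
by Lemma~\ref{lem:spaces}. So the identity, integrated over any $[s,t]\subset(0,T]$, holds pointwise for all
$x\ge0$. This proves \eqref{lin-mass}.
\end{proof}

The second lemma takes the place of the Schauder estimate.

\begin{lemma}\label{lem:profile}
There is a bounded linear operator $L:Y\to X$ such that, for $F\in Y$ and
$g(x,t)=t^{-\frac12}F(x/t^{\frac14})$, the function $\partial_xSg$ is self-similar with profile $LF$.
\end{lemma}

\begin{proof}
A change of variables shows that $Sg=t^{\frac12}H(x/t^{\frac14})$ with $H:=(Sg)(\cdot,1)$, so we put $LF:=H'$ on
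$\R_+$. For $\tau\le1$ we have $|\widetilde g(y,\tau)|\le\|F\|_Y\tau^{-\frac12}\jp{y}^{-2}$. Using
$\jp{x}\le\jp{x-y}\jp{y}$ and \eqref{G}, we obtain for $0\le k\le3$
\begin{align*}
\jp{x}^2|H^{(k)}(x)|
&\le\|F\|_Y\int_0^1\tau^{-\frac12}\int_\R\jp{z}^2|\partial_z^kG(z,1-\tau)|\,dz\,d\tau\\
&\lesssim\|F\|_Y\int_0^1\tau^{-\frac12}(1-\tau)^{-\frac k4}\,d\tau\lesssim\|F\|_Y .
\end{align*}
In the variable $y=x/t^{\frac14}$, equation \eqref{Duhamel} becomes
\[
H^{(4)}=F+\tfrac14yH'-\tfrac12H
\]
in the sense of distributions on $(0,\infty)$. The right-hand side belongs to $C^1(\R_+)$. Therefore
$H\in C^5(\R_+)$ and $H^{(5)}=F'+\frac14yH''-\frac14H'$. These two formulas and the preceding estimate give
$\jp{y}(|H^{(4)}|+|H^{(5)}|)\lesssim\|F\|_Y$.
\end{proof}

%===============
\section{Existence and uniqueness of the self-similar solution}\label{sec:main}
%===============
\subsection{The integral equation}
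Let $(\mathcal P\varphi)(x):=\operatorname{sgn}(x)\bigl(\varphi(|x|)-\varphi(0)\bigr)$. Following \cite{AK},
a mild solution of \eqref{MP} is a function $w\in\Z$ such that
\begin{equation}\label{IE}
w(x,t)=-\int_0^t\!\int_\R\partial_xG(x-y,t-\tau)(\mathcal Pf^w)(y,\tau)\,dy\,d\tau+U^w(x,t)
\end{equation}
on $Q_T$, where
\[
U^w(x,t):=mU_1(x,t)+2c_\beta\int_0^tG(x,t-\tau)\,b^w(\tau)\,d\tau .
\]

\begin{theorem}[Asai--Kohsaka \cite{AK}]\label{thm:main}
Let $\gamma\in(0,1)$ and $M>0$. There is $\beta_*>0$, depending only on $M$, with the following property.
For every $\beta\in(0,\beta_*)$ and $T>0$, equation \eqref{IE} has exactly one solution $w\in\Z$ with
\begin{equation}\label{class}
\sup_{Q_T}|w_x-U^w_x|\le\tan\beta,\qquad\|w\|_{\Z}\le M .
\end{equation}
This solution is self-similar, and its profile is bounded and independent of $T$.
\end{theorem}

The proof rests on three lemmas. The first removes the boundary terms from \eqref{IE}.
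Note that $f^w$ and $b^w$ are admissible for $w\in\Z$, by Lemma~\ref{lem:spaces}(ii) and $|\Phi|,|\Psi|\le1$.
Here and below, a function of $t$ alone is regarded as a function on $Q_T$.

\begin{lemma}\label{lem:reduce}
A function $w\in\Z$ solves \eqref{IE} if and only if
\begin{equation}\label{RE}
w=mU_1-\partial_xSf^w .
\end{equation}
In this case, on $Q_T$,
\begin{equation}\label{mass}
\partial_t\int_0^xw(y,t)\,dy=-J[w](x,t),\qquad w_x(0,t)=m,\qquad\sup_{Q_T}t^{-\frac14}|w|<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $G_x*\operatorname{sgn}=2G$, we have
\begin{equation}\label{Uw}
U^w=mU_1+c_\beta\,\partial_xSb^w .
\end{equation}
So \eqref{IE} says that $w=mU_1-\partial_xS(f^w-h)$, where $h(t):=f^w(0,t)+c_\beta b^w(t)$.
It suffices to show that each of \eqref{IE} and \eqref{RE} forces $h=0$.

Put $e(t):=w_{xxx}(0,t)-c_\beta b^w(t)$. Either equation implies $w_x(0,t)=m$ by Lemma~\ref{lem:flux}.
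Hence \eqref{J} and \eqref{J0} give
\[
e+h=J[w](0,\cdot)=(1+m^2)^{-2}e .
\]
The last assertion of Lemma~\ref{lem:flux} gives $e=0$ in the case of \eqref{IE}, and $e+h=0$ in the case of
\eqref{RE}. In both cases $e=h=0$. Finally, \eqref{mass} is Lemma~\ref{lem:flux} with $g=f^w$.
\end{proof}

\subsection{Construction of the profile}

\begin{lemma}\label{lem:exist}
There is an absolute constant $m_0>0$ such that, for $0<m\le m_0$, equation \eqref{RE} has a self-similar solution
$w$ on $\R_+\times(0,\infty)$ whose profile $W\in X$ satisfies
\[
\|W\|_X\lesssim m,\qquad\|W-mW_1\|_X\lesssim m^3,\qquad|f^w|\lesssim m^3t^{-\frac12}.
\]
\end{lemma}

\begin{proof}
If $w$ has profile $W\in X$, then $f^w=t^{-\frac12}N(W)(x/t^{\frac14})$ with $N(W):=\Xi(W',W'',W''')$.
By Lemma~\ref{lem:profile} it is enough to solve
\begin{equation}\label{fixed}
W=mW_1-LN(W).
\end{equation}
The pair $(N(W),N(W)')$ equals $\Theta(W',W'',W''',W^{(4)})$, where
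$\Theta(p,q,r,\sigma):=(\Xi,\,q\Xi_p+r\Xi_q+\sigma\Xi_r)$. The map $\Theta$ is smooth, and it vanishes to third
order at the origin since $\Phi(p)=O(p^2)$ and $\Psi(p)=O(p)$. Thus $|D\Theta(\zeta)|\lesssim|\zeta|^2$ on
$[-1,1]^4$. If $\|W\|_X,\|\widehat W\|_X\le R\le1$, the mean value theorem therefore bounds
$N(W)-N(\widehat W)$ and its derivative by $CR^2\jp{y}^{-3}\|W-\widehat W\|_X$. In particular,
\[
\|N(W)-N(\widehat W)\|_Y\lesssim R^2\|W-\widehat W\|_X,\qquad\|N(W)\|_Y\lesssim R^3 .
\]
Take $R:=2m\|W_1\|_X$. For small $m$ the right-hand side of \eqref{fixed} maps the closed ball of radius $R$ in $X$
into itself and is a contraction there. Its fixed point satisfies the stated bounds.
\end{proof}

\subsection{The energy inequality and the proof of the theorem}

\begin{lemma}\label{lem:unique}
Let $\delta:=10^{-3}$. At most one $w\in\Z$ satisfies \eqref{mass} and
\begin{equation}\label{small}
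|w_x|\le\delta,\qquad|w_{xx}|\le\delta t^{-\frac14}\qquad\text{on }Q_T.
\end{equation}
\end{lemma}

\begin{proof}
Let $w^{(1)},w^{(2)}$ be two such functions. Put $u:=w^{(1)}-w^{(2)}$, $j:=J[w^{(1)}]-J[w^{(2)}]$ and
$\rho(x):=1/\cosh(\delta T^{-\frac14}x)$. For $t\le T$ the weight satisfies
\begin{equation}\label{rho}
\rho'(0)=0,\qquad|\rho'|\le\delta t^{-\frac14}\rho,\qquad|\rho''|\le\delta^2t^{-\frac12}\rho .
\end{equation}
Writing $\int$ for $\int_0^\infty\!dx$, we set
\[
E(t):=\int\rho u^2,\qquad I(t):=\int\rho u_{xx}^2,\qquad D:=|u_{xx}|+t^{-\frac14}|u_x|+t^{-\frac12}|u| .
\]

\textit{Step 1.} We compute $E'$. By \eqref{mass}, $u(t)-u(s)$ is the $x$-derivative of the bounded function
$-\int_s^tj\,d\tau$, which vanishes at $x=0$. Multiplying by $\rho\,(u(t)+u(s))$ and integrating by parts, we get
\[
E(t)-E(s)=\int_s^t\!\int j(\tau)\,\partial_x\bigl\{\rho\,(u(t)+u(s))\bigr\}\,d\tau .
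\]
By Lemma~\ref{lem:spaces}(ii) and dominated convergence, $E$ is differentiable and $E'=2\int j\,(\rho u)_x$.
By \eqref{J}, $j=\partial_x(u_{xx}+A_1)+A_2$, where $A_1$ and $A_2$ are the differences of $\Phi(w_x)w_{xx}$ and of
$\Psi(w_x)w_{xx}^2$ between $w=w^{(1)}$ and $w=w^{(2)}$. Since $u_x=\rho'=0$ at $x=0$, another integration by parts
gives
\begin{equation}\label{energy}
\tfrac12E'=-\int(\rho u)_{xx}(u_{xx}+A_1)+\int(\rho u)_xA_2 .
\end{equation}

\textit{Step 2.} We estimate the right-hand side. We have $|\Phi|\le2p^2$, $|\Phi'|\le4|p|$, $|\Psi|\le|p|$ and
$|\Psi'|\le1$. Hence \eqref{small} and \eqref{rho} imply
\begin{gather*}
|A_1|\le4\delta^2D,\qquad|A_2|\le2\delta^2t^{-\frac14}D,\\
|(\rho u)_{xx}-\rho u_{xx}|\le2\delta\rho D,\qquad|(\rho u)_x|\le t^{\frac14}\rho D .
\end{gather*}
Inserting these in \eqref{energy}, we obtain $\frac12E'\le-I+16\delta\int\rho D^2$. Furthermore,
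\[
t^{-\frac12}\int\rho u_x^2=t^{-\frac12}\Bigl(-\int\rho uu_{xx}+\frac12\int\rho''u^2\Bigr)\le\frac I2+\frac Et,
\]
so that $\int\rho D^2\le6(I+E/t)$. As $96\delta\le\frac18$, we conclude that
\[
E'(t)\le\frac{E(t)}{4t}.
\]
Thus $t^{-\frac14}E(t)$ is nonincreasing. It tends to $0$ as $t\to0$, because $E(t)=O(t^{\frac12})$ by the last
condition in \eqref{mass}. Therefore $E\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Existence.} Let $m\le m_0$ and take $w$ from Lemma~\ref{lem:exist}. Then $\|w\|_{\Z}\lesssim m$ by
Lemma~\ref{lem:spaces}(i), and $w$ solves \eqref{IE} by Lemma~\ref{lem:reduce}. From \eqref{IE} and \eqref{S},
\[
|w_x-U^w_x|=\bigl|\partial_x^2S\bigl(f^w-f^w(0,\cdot)\bigr)\bigr|\lesssim|f^w|_*\lesssim m^3 .
\]
So \eqref{class} holds once $m$ is small in terms of $M$.

\textit{Uniqueness.} Let $w\in\Z$ be any solution of \eqref{IE} with \eqref{class}. It satisfies \eqref{mass} by
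Lemma~\ref{lem:reduce}. Since $c_\beta\le3m$ and $|b^w|_*\le M^2$, formulas \eqref{Uw} and \eqref{S} give
$|U^w_x|\lesssim(1+M^2)m$. By \eqref{class} and Lemma~\ref{lem:spaces}(ii),
\[
|w_x|\lesssim(1+M^2)m,\qquad t^{\frac12}w_{xx}^2\lesssim M(1+M^2)m .
\]
So \eqref{small} holds once $m$ is small in terms of $M$, and Lemma~\ref{lem:unique} applies.
\end{proof}

\begin{remark}\rm
The mild solution is a classical solution of \eqref{MP}, in agreement with \cite{GK2}. Indeed, $W\in C^4(\R_+)$,
so we may differentiate the first identity in \eqref{mass} with respect to $x$, and its value at $x=0$ is the
no-flux condition. Moreover $W_1(0)=2\int_0^1G_{xx}(0,\tau)\,d\tau=-\frac2\pi\Gamma(\frac34)$, where $\Gamma$ is
now the Gamma function. Lemma~\ref{lem:exist} therefore gives the position of the bottom of the groove:
\[
w(0,t)=\Bigl\{-\frac2\pi\,\Gamma\Bigl(\frac34\Bigr)\tan\beta+O(\tan^3\beta)\Bigr\}\,t^{\frac14}.
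\]
\end{remark}

\end{document}
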